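\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sd}{sd}
\newcommand{\SD}{\mathfrak{S}}
\newcommand{\Aus}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

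\title{The number of semidualizing modules of a Cohen-Macaulay ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which integers occur as the number of semidualizing modules of a local ring. For Cohen-Macaulay rings with a canonical module they are $1$ and the even numbers, and each even number is attained by an Artinian ring and by a complete normal domain. In particular the number need not be a power of $2$. Among one-dimensional local domains every positive integer is attained, which gives a negative answer to a question of Vasconcelos on its parity. The proofs rest on a description of the semidualizing modules of an augmented ring $B\ltimes(M_1\oplus M_2)$.
\end{abstract}

\maketitle

\noindent{\small{\bf Key Words and Phrases:} Semidualizing module, canonical module, closed ideal, augmented ring, Auslander class.}

\section{Introduction}

\noindent
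Let $R$ be a Noetherian local ring. A finitely generated $R$-module $C$ is {\em semidualizing} if the homothety $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for $i>0$ (\cite{Foxby,Golod,Vas}). We write $\SD(R)$ for the set of isomorphism classes of these modules and $\sd(R)$ for its cardinality. If $R$ is Cohen-Macaulay with canonical module $K_R$, each of them gives a factorization $K_R\simeq C\otimes_R\Hom_R(C,K_R)$. Over a domain they are ideals, closed in the sense of \cite{BV}.

In 1974 Vasconcelos asked whether $\sd(R)$ is finite for a Cohen-Macaulay ring, and whether it is even when it exceeds $1$ (\cite[p.~97]{Vas}; see \cite{CSW}). Finiteness was proved in \cite{CSW} for rings containing a field and in \cite{NS1} in general. Evenness holds when there is a canonical module. The values computed for determinantal rings \cite{SW1} and fiber products \cite{NS2} are powers of $2$, as are all other published values known to us. Whether this is always so is the question studied in \cite{SW2}, where, following \cite{Gerko}, lower bounds of the form $2^n$ are obtained. We show that both the parity question and the power of $2$ question have negative answers, and we find all the possible values.

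Related constructions appear in the work of Ghezzi, Goto, Hong and Vasconcelos \cite[Sections 5 and 6]{GGHV}. They treat the ways of writing the canonical ideal as a power of a closed ideal as an invariant of the ring, and they compute invariants of an augmented ring $B\ltimes M$ from the explicit form $(K:M)\times K$ of its canonical module. We count products instead of powers, and we use the augmenting module to select the factors that survive.

\medskip

Section 2 collects the facts we need. In Section 3 we show that when $M$ is decomposable, every factor of the canonical module of $B\ltimes M$ comes from $B$. Here $\Aus_C$ is the Auslander class of $C$ and $(-)^\dagger$ is the canonical dual.

\medskip

\noindent{\bf Theorem \ref{main}.}
Let $B$ be a complete local ring containing $\Q$, let $M=M_1\oplus M_2$ with $M_1,M_2$ nonzero and finitely generated, and let $A=B\ltimes M$. If $A$ is Cohen-Macaulay, then $\SD(A)$ is the disjoint union of $\{A\otimes_BC\}$ and $\{(A\otimes_BC)^\dagger\}$, where $C$ runs over the semidualizing $B$-modules with $M\in\Aus_C$. If $\depth M_1\neq\depth M_2$, only the first family occurs.

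\medskip

\noindent
When $B$ is a field this is a case of the result on fiber products in \cite{NS2}. Iterated augmentations by semidualizing modules were used in \cite{JLS}.

In Section 4 we take for $B$ a tensor product of copies of one ring, and for $M$ copies of its diagonal. This gives a ring of length $15$ with exactly six semidualizing modules, and more generally:

\medskip

\noindent{\bf Theorem \ref{values}.}
For every $N\geq1$ there is an Artinian local ring with $\sd=2N$, and a complete local ring of dimension $1$ with $\sd=N$.

\medskip

Section 5 carries these examples over to domains.

\medskip

\noindent{\bf Theorems \ref{normal} and \ref{odd}.}
For every $N\geq 1$ there is a complete normal local domain of dimension $2$ with $\sd=2N$, and a local domain of dimension $1$ with $\sd=N$.

\medskip

\noindent
Over a Cohen-Macaulay local ring every semidualizing complex is a shift of a module \cite{Chr}, so our Cohen-Macaulay examples also answer the power of $2$ question for complexes, which is its form in \cite{SW2}.

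\section{Factors of the canonical module}

\noindent
All rings are commutative and Noetherian, and all modules are finitely generated. Our references for semidualizing modules are \cite{Chr} and \cite{SW3}.

\begin{Definition}
Let $C$ be a semidualizing $R$-module. The {\em Auslander class} $\Aus_C$ consists of the modules $M$ such that the natural map $M\to\Hom_R(C,C\otimes M)$ is bijective and
\[\Tor_i^R(C,M)=0=\Ext^i_R(C,C\otimes M)\quad\mbox{for all } i>0.\]
\end{Definition}

\begin{Remark}\label{facts}
Let $(R,\m)$ be a local ring. We use the following standard facts.
\begin{enumerate}
\item The class $\Aus_C$ contains the free modules. It is closed under direct sums, direct summands and kernels of surjections.
\item If $R$ is Cohen-Macaulay, semidualizing modules are maximal Cohen-Macaulay. If moreover $K_R$ exists, then $C\mapsto C^\dagger=\Hom_R(C,K_R)$ is an involution of $\SD(R)$, and $C\otimes C^\dagger\simeq K_R$.
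\item Let $\tau\in\m$ be $R$-regular. A module $C$ is semidualizing if and only if $\tau$ is $C$-regular and $C/\tau C$ is semidualizing over $R/\tau R$. The resulting map $\SD(R)\to\SD(R/\tau R)$ is injective, and in the setting of (2) it commutes with $\dagger$. If $R$ is complete it is bijective, since a module over $R/\tau R$ with vanishing self-$\Ext^2$ lifts to $R$ by \cite{ADS}.
\end{enumerate}
\end{Remark}

The next statement is well known. We include its short proof.

\begin{Proposition}\label{parity}
Let $(R,\m)$ be a Cohen-Macaulay local ring with a canonical module. Then $\sd(R)=1$ if $R$ is Gorenstein, and $\sd(R)$ is even otherwise.
\end{Proposition}

\begin{proof}
If $R$ is Gorenstein, then $C\otimes C^\dagger\simeq R$ shows that $C$ is cyclic, hence $C\simeq R$. In general, suppose that $C\simeq C^\dagger$. The exchange of factors in $C\otimes C\simeq K_R$ is multiplication by an element of $R$. It is then a scalar on $C/\m C\otimes C/\m C$, so $C$ is cyclic and $K_R\simeq R$. Thus $\dagger$ has no fixed point on the finite set $\SD(R)$ unless $R$ is Gorenstein.
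\end{proof}

A complex of finitely generated free modules over a local ring is {\em minimal} if its differential vanishes modulo the maximal ideal.

\begin{Lemma}\label{nonzero}
Let $(B,\n,k)$ be a local ring, $G\neq0$ a minimal complex in nonnegative homological degrees, and $L\neq0$ a $B$-module. Then $\Hom_B(G,L)$ is not exact. If $G$ is nonzero in degree $0$ and the cohomology of $\Hom_B(G,L)$ is a module $L'$ in degree $0$, then $\depth L'=\depth L$.
\end{Lemma}

\begin{proof}
Let $b_i$ be the rank of $G$ in degree $i$. The complex $k\otimes G$ has zero differential, so the cohomology of
\[\RHom_B(k,\Hom_B(G,L))\simeq\RHom_B(k\otimes G,L)\]
in degree $r$ is $\bigoplus_i\Ext_B^{r-i}(k,L)^{b_i}$. It is nonzero for the first time when $r=\depth L+\min\{i\mid b_i\neq0\}$. Both assertions follow.
\end{proof}

\section{Augmented rings}

\noindent
In this section $(B,\n,k)$ is a complete local ring containing $\Q$, and $M_1,M_2$ are nonzero $B$-modules. We set $M=M_1\oplus M_2$ and $A=B\ltimes M$. Let $e_1,e_2$ be the standard basis of $\Z^2$. We grade $A$ by $A_0=B$ and $A_{e_j}=M_j$. The {\em support} of a graded module $X$ is the finite set $\{\alpha\in\Z^2\mid X_\alpha\neq0\}$.

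\subsubsection*{Gradings}
The method of grading a rigid module by the eigenspaces of a connection is borrowed from \cite{KMV}.

\begin{Lemma}\label{grading}
Every semidualizing $A$-module $X$ admits a $\Z^2$-grading. Its support is independent of the grading, up to translation.
\end{Lemma}

\begin{proof}
Note that $X$ is indecomposable, because its endomorphism ring $A$ is local. Let $\partial_j$ be the derivation of $A$ that is the identity on $M_j$ and zero on the other two summands. The rule $a(x,x')=(ax,\,ax'+\partial_j(a)x)$ makes $X\oplus X$ an extension of $X$ by $X$. As $\Ext^1_A(X,X)=0$, it has a section $x\mapsto(x,\nabla x)$. Thus $\nabla$ is $B$-linear and
\begin{equation}\label{leibniz}
\nabla(ax)=a\nabla x+\partial_j(a)x .
\end{equation}

View $X$ as a $B[z]$-module with $z$ acting as $\nabla$. The finite $B$-algebra $B[\nabla]$ is a product of local rings, since $B$ is complete. Hence $X=\bigoplus_\pi X(\pi)$, where $\pi$ runs over the monic irreducible polynomials of $k[z]$ and $X(\pi)$ is the localization of $X$ at the corresponding maximal ideal of $B[z]$.

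For $a\in M_j$ we have $(\nabla-1)(ax)=a\nabla x$, so $M_j$ maps $X(\pi(z))$ into $X(\pi(z-1))$. The other two summands of $A$ commute with $\nabla$ and preserve each $X(\pi)$. By indecomposability, the polynomials that occur are translates $\pi_0(z-i)$, $i\in\Z$, of a single one. These translates are distinct because $k$ has characteristic $0$. Giving $X(\pi_0(z-i))$ degree $i$ defines a $\Z$-grading of $X$ compatible with the $j$-th coordinate of the grading of $A$.

Do this first for $j=1$. For $j=2$, replace $\nabla$ by its component of degree $0$ for the first grading, which still satisfies (\ref{leibniz}). The new summands $X(\pi)$ are then graded for the first grading, and we obtain a $\Z^2$-grading.

Finally, let $X'$ be the same module with another grading. Write an isomorphism $X\to X'$ and its inverse as sums of homogeneous maps, $\sum\varphi_\gamma$ and $\sum\psi_\gamma$. Then $1=\sum\psi_{-\gamma}\varphi_\gamma$ in $\Hom_A(X,X)_0=B$, so one of the terms is a unit. The corresponding $\varphi_\gamma$ is a split injection, hence an isomorphism since $X'$ is indecomposable. So the two supports differ by $\gamma$.
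\end{proof}

\subsubsection*{Supports}
Let $X$ be a graded semidualizing $A$-module with support $\Sigma$, and let $F$ be its minimal graded free resolution. Then $F$ lives in the degrees $\Sigma+\N^2$. Put $\overline F=F/MF$. Each component $\overline F_\beta$, for $\beta\in\Z^2$, is a minimal complex over $B$. We use two observations, valid for every $\gamma\in\Z^2$.
\begin{enumerate}
\item[(a)] The cohomology of $\Hom_A(F,X)_\gamma$ is $A_\gamma$, in cohomological degree $0$.
\item[(b)] The complex $\Hom_A(F,X)_\gamma$ has a finite filtration with factors
\[\Hom_B(\overline F_{\alpha-\gamma},X_\alpha),\qquad\alpha\in\Sigma.\]
\end{enumerate}
The first is the semidualizing property. The second follows by filtering $X$ with graded submodules whose successive quotients are the modules $X_\alpha$, on which $M$ acts as zero.

\begin{Proposition}\label{shape}
Up to translation, $\Sigma$ is one of the sets
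\[\Sigma^+=\{0,e_1,e_2\},\qquad\Sigma^-=\{0,-e_1,-e_2\}.\]
In the second case $\depth M_1=\depth M_2$.
\end{Proposition}

\begin{proof}
Fix $j\in\{1,2\}$. Order $\Z^2$ first by total degree and then by the $j$-th coordinate. Let $\mu_j$ and $\nu_j$ be the largest and the smallest element of $\Sigma$. Then $F$ vanishes in degrees below $\nu_j$, and $\overline F_{\nu_j}=F_{\nu_j}$ is a minimal free resolution of $X_{\nu_j}$ over $B$.

By (b), the complex $\Hom_A(F,X)_\gamma$ is zero for $\gamma>\mu_j-\nu_j$. For $\gamma=\mu_j-\nu_j$ it equals $\Hom_B(F_{\nu_j},X_{\mu_j})$, which is not exact by Lemma \ref{nonzero}. By (a), $\mu_j-\nu_j$ is therefore the largest element of the support of $A$, namely $e_j$. Using the last part of Lemma \ref{nonzero} as well, we obtain
\begin{equation}\label{extreme}
\mu_j-\nu_j=e_j,\qquad\depth M_j=\depth X_{\mu_j}.
\end{equation}

It follows that $\Sigma$ lies on two consecutive lines of constant total degree. Let $p\leq q$ be the smallest and largest first coordinates of its points on the lower line, and $p'\leq q'$ those on the upper line. For $j=1$, (\ref{extreme}) gives $q'-p=1$. For $j=2$, it gives $p'-q=0$. Hence
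\[(q-p)+(q'-p')=1.\]
If $q=p$, then $\Sigma$ is a translate of $\Sigma^+$. If $q'=p'$, it is a translate of $\Sigma^-$. In the latter case $\mu_1=\mu_2$, so $\depth M_1=\depth M_2$ by (\ref{extreme}).
\end{proof}

\begin{Proposition}\label{induced}
The semidualizing $A$-modules with support $\Sigma^+$ are exactly the modules $A\otimes_BC$ with $C\in\SD(B)$ and $M\in\Aus_C$.
\end{Proposition}

\begin{proof}
Let $X$ be semidualizing with support $\Sigma^+$, so that $F$ lives in degrees $\N^2$. Take $\gamma=e_1-e_2$. The only $\alpha\in\Sigma^+$ with $\alpha-\gamma\in\N^2$ is $e_1$. Since $A_\gamma=0$, (a) and (b) show that $\Hom_B(\overline F_{e_2},X_{e_1})$ is exact. By Lemma \ref{nonzero}, $\overline F_{e_2}=0$. By symmetry $\overline F_{e_1}=0$.

Let $G$ be the component of $F$ of degree $0\in\Z^2$. It is a free resolution of $C=X_0$ over $B$. As $F$ has no basis element of degree $e_j$, we have $F_{e_j}=M_j\otimes_BG$, and this complex resolves $X_{e_j}$. Hence $\Tor^B_i(C,M)=0$ for $i>0$, and $X\simeq A\otimes_BC$.

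Now let $C$ be any $B$-module with $\Tor^B_i(C,M)=0$ for $i>0$, and let $G$ be a free resolution of it. Then $A\otimes_BG$ resolves $A\otimes_BC$, and
\[\Hom_A(A\otimes_BG,\,A\otimes_BC)=\Hom_B(G,C)\oplus\Hom_B(G,C\otimes_BM).\]
The homothety is the sum of the natural maps from $B$ and from $M$ to these two complexes. So $A\otimes_BC$ is semidualizing if and only if $C$ is semidualizing and $M\in\Aus_C$. In that case $C\otimes_BM_j\neq0$, so the support is $\Sigma^+$.
\end{proof}

\begin{Theorem}\label{main}
With notation as above, let $\SD(B;M)=\{C\in\SD(B)\mid M\in\Aus_C\}$. The map $C\mapsto A\otimes_BC$ is an injection of $\SD(B;M)$ into $\SD(A)$, and the following hold.
\begin{enumerate}
\item If $A$ is Cohen-Macaulay, then $\SD(A)$ is the disjoint union of the image of this map and the set of canonical duals of its members. In particular $\sd(A)=2\,|\SD(B;M)|$.
\item If $\depth M_1\neq\depth M_2$, then the map is bijective.
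\end{enumerate}
\end{Theorem}

\begin{proof}
The map is injective because $C\simeq B\otimes_A(A\otimes_BC)$. By Proposition \ref{induced} its image consists of the classes with support $\Sigma^+$. Thus (2) follows from Lemma \ref{grading} and Proposition \ref{shape}.

In (1), $B$ is Cohen-Macaulay and the canonical module of $A$ is
\[K_A=\Hom_B(A,K_B)=\Hom_B(M,K_B)\times K_B.\]
Hence $X^\dagger=\Hom_B(X,K_B)$. If $X$ is graded and semidualizing, each nonzero $X_\alpha$ is a maximal Cohen-Macaulay $B$-module, so the support of $X^\dagger$ is the negative of the support of $X$. Therefore $\dagger$ exchanges the classes with support $\Sigma^+$ and those with support $\Sigma^-$. These two sets are not translates of each other, so the two families are disjoint by Lemma \ref{grading}. They exhaust $\SD(A)$ by Proposition \ref{shape}.
\end{proof}

\section{Values of $\sd(R)$}

\noindent
We now choose $B$ and $M$. Let $k$ be a field of characteristic $0$ and put
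\[E=k[x,y]/(x,y)^2,\qquad W=K_E=\Hom_k(E,k).\]
Let $P$ be $k$ or $k[[t]]$, and let $E_i=k[x_i,y_i]/(x_i,y_i)^2$ be copies of $E$. Set
\[B_n=P\otimes_kE_1\otimes_k\cdots\otimes_kE_n.\]
For $\sigma\subseteq\{1,\dots,n\}$, let $C_\sigma$ be the $B_n$-module obtained by replacing $E_i$ with $W$ for each $i\in\sigma$.

\begin{Proposition}\label{cube}
The modules $C_\sigma$ are pairwise nonisomorphic, and they are all the semidualizing $B_n$-modules.
\end{Proposition}

\begin{proof}
For $n=0$ the ring is regular. For $n>0$ we have
\[B_n=B_{n-1}\ltimes(B_{n-1}\oplus B_{n-1}),\]
and free modules lie in every Auslander class. By Theorem \ref{main}(1), $\sd(B_n)=2\sd(B_{n-1})$, and the semidualizing modules are the $C\otimes_kE$ and their duals $C^\dagger\otimes_kW$, for $C\in\SD(B_{n-1})$. The assertion follows by induction.
\end{proof}

For a nonempty set $\Lambda\subseteq\{1,\dots,n\}$, let $E_\Lambda$ denote $E$ viewed as a quotient of $B_n$ as follows: $x_i\mapsto x$ and $y_i\mapsto y$ for $i\in\Lambda$, while the other variables, including $t$, go to $0$.

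\begin{Lemma}\label{diagonal}
We have $E_\Lambda\in\Aus_{C_\sigma}$ if and only if $\sigma\subseteq\Lambda$ and $|\sigma|\leq1$.
\end{Lemma}

\begin{proof}
The case $\sigma=\emptyset$ is trivial. Let $\sigma=\{i\}$ with $i\in\Lambda$. Then $C_\sigma=W\otimes_{E_i}B_n$ and $B_n$ is flat over $E_i$. So the conditions defining $\Aus_{C_\sigma}$ are those defining $\Aus_W$ over $E_i$. They hold because $E_\Lambda$ is free over $E_i$.

In general, $Y=C_\sigma\otimes_{B_n}E_\Lambda$ is the tensor product over $E$ of one copy of $W$ for each $i\in\sigma\cap\Lambda$ and one copy of $E\oplus E$ for each $i\in\sigma\setminus\Lambda$. If $\sigma\not\subseteq\Lambda$, then $\Hom(C_\sigma,Y)$ is a direct sum of two isomorphic modules. It cannot be the nonzero cyclic module $E_\Lambda$.

Suppose that $\sigma\subseteq\Lambda$ and $|\sigma|\geq2$. The module $W$ has generators $\xi,\eta$ with $x\eta=y\xi=0$, and $(x,y)W$ is spanned by $\zeta=x\xi=y\eta$. In $W\otimes_EW$ we have
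\[\zeta\otimes\xi=\eta\otimes y\xi=0,\qquad\zeta\otimes\eta=\xi\otimes x\eta=0.\]
Hence the maximal ideal kills $Y$, and so it kills $\Hom(C_\sigma,Y)$. It does not kill $E_\Lambda$.
\end{proof}

\begin{Theorem}\label{values}
For every $N\geq1$ there exist
\begin{enumerate}
\item an Artinian local $k$-algebra $A$ with $\sd(A)=2N$;
\item a complete local $k$-algebra $A$ of dimension $1$ with $\sd(A)=N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $N=1$ take $E$ and $k[[t]]$. Otherwise let $n=N-1$ and $\Lambda=\{1,\dots,n\}$. By Proposition \ref{cube} and Lemma \ref{diagonal}, the set $\SD(B_n;E_\Lambda)$ has $n+1=N$ elements. For (1), take $P=k$ and $A=B_n\ltimes(E_\Lambda\oplus E_\Lambda)$. For (2), take $P=k[[t]]$ and $A=B_n\ltimes(E_\Lambda\oplus B_n)$, where the two summands have depths $0$ and $1$. Now apply Theorem \ref{main}.
\end{proof}

\begin{Example}
For $N=3$ the ring in (1) is
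\[A=\frac{k[x_1,y_1,x_2,y_2,u,v]}{(x_1,y_1)^2+(x_2,y_2)^2+(u,v)^2+(x_1-x_2,\,y_1-y_2)(u,v)}.\]
It has Hilbert function $(1,6,8)$ and type $8$. It is free over $E_1$ and over $E_2$, but not over $E_1\otimes_kE_2$. Its six semidualizing modules are $A$, the two modules $W\otimes_{E_i}A$, their two duals, and $K_A$. They have $1,2,2,4,4$ and $8$ generators.
\end{Example}

\section{Change of rings}

\noindent
By Remark \ref{facts}(3), we can pass to domains by realizing rings like those of Section 4 as quotients by regular sequences. Since $E_\Lambda$ need not lift to a torsion-free module, we replace it by a syzygy. From now on $P=k$ in the definition of $B_n$, and $E[\varepsilon]$ denotes the ring of dual numbers over $E$.

\begin{Lemma}\label{syzygy}
Let $\tau$ be a regular element of a ring $S$ with $S/\tau S=B_n$, and let $I$ be the kernel of $S\to E_\Lambda$. Suppose that this map lifts to a ring homomorphism $\psi:S\to E[\varepsilon]$ with $\psi(\tau)=\varepsilon$. Then
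\[I/\tau I\simeq E_\Lambda\oplus J,\qquad\mbox{where } J=\ker(B_n\to E_\Lambda).\]
Consequently $\SD(B_n;I/\tau I)=\SD(B_n;E_\Lambda)$, and $I/\tau I$ is free over $E_i$ for every $i\in\Lambda$.
\end{Lemma}

\begin{proof}
There is an exact sequence $0\to\tau S/\tau I\to I/\tau I\to J\to0$, and $\tau S/\tau I\simeq E_\Lambda$. The map $\psi$ sends $I$ into $\varepsilon E\simeq E_\Lambda$, kills $\tau I$, and sends $\tau$ to $\varepsilon$. So it splits the sequence. If $E_\Lambda$ lies in $\Aus_C$, or is free over $E_i$, then the same is true of $J$. The last assertions follow, using Remark \ref{facts}(1).
\end{proof}

We lift $E$ by means of cyclic triple covers (cf. \cite{Mir}). For elements $\alpha,\beta$ of a ring $V$ let
\[T(V;\alpha,\beta)=V[z,w]/(z^2-\alpha w,\;w^2-\beta z,\;zw-\alpha\beta).\]
This is a free $V$-module with basis $1,z,w$, and $T(k;0,0)=E$.

\begin{Lemma}\label{cover}
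Let $V$ be a discrete valuation ring containing $\Q$, with valuation $v$. Then $T(V;\alpha,\beta)$ is \'etale over $V$ if $v(\alpha\beta)=0$, and it is a discrete valuation ring if $v(\alpha\beta)=1$.
\end{Lemma}

\begin{proof}
By symmetry we may assume that $\alpha$ is a unit. Then the ring is $V[z]/(z^3-\alpha^2\beta)$, which is \'etale in the first case and Eisenstein in the second.
\end{proof}

\subsubsection*{Normal domains}

\begin{Theorem}\label{normal}
Let $k$ be algebraically closed of characteristic $0$. For every $N\geq1$ there is a complete normal local $k$-algebra of dimension $2$ with exactly $2N$ semidualizing modules.
\end{Theorem}

\begin{proof}
Let $U=k[s,t]$ and $\q=(s,t)$. For $n\geq1$ and $1\leq i\leq n$ put
\[S_i=T(U;\,s^2+it^2,\,s^2-it^2),\qquad S=S_1\otimes_U\cdots\otimes_US_n.\]
We call the generators of $S_i$ by the names $x_i,y_i$ and give them degree $2$. Then $S$ is graded and free over $U$, and $S/\q S=B_n$.

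The product of the forms $s^2\pm it^2$ is squarefree. By Lemma \ref{cover}, over each height one prime of $U$ all the factors $S_i$ are regular and at most one is not \'etale. So $S$ is normal by Serre's criterion. It is a domain, being positively graded with $k$ in degree $0$. For $n=1$, its completion has $\sd=\sd(E)=2$, which settles the case $N=1$. Now let $n=N-1\geq1$ and $\Lambda=\{1,\dots,n\}$.

Consider the surjection from $S$ onto $S'=T(k[s];s^2,s^2)$ given by $t\mapsto0$, $x_i\mapsto z$, $y_i\mapsto w$, and let $I$ be its kernel. Since $S'$ is Cohen-Macaulay of dimension $1$, the homogeneous ideal $I$ is a maximal Cohen-Macaulay module. Since $s$ is regular on $S'$, the module $I/sI$ is the kernel of $S/sS\to E_\Lambda$. This last map lifts to $E[\varepsilon]$ by $t\mapsto\varepsilon$, $x_i\mapsto x$, $y_i\mapsto y$. Lemmas \ref{syzygy} and \ref{diagonal} give
\begin{equation}\label{countI}
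|\SD(B_n;I/\q I)|=N.
\end{equation}

The graded modules $S:I^2$ and $I$ define line bundles on the smooth projective curve $\operatorname{Proj}S$. For $m\gg0$, Bertini's theorem provides $\alpha\in(S:I^2)_m$ and $\beta\in I_m$ whose divisors of zeros, as sections of the twisted bundles, are reduced and disjoint. For $m\gg0$ we also have $\alpha\in\q(S:I^2)$ and $\beta\in\q I$. Let $L$ be the fraction field of $S$ and set
\[R=S\oplus Iz\oplus Sw\subseteq T(L;\alpha,\beta),\qquad\deg z=\deg w=m.\]
We have
\[(Iz)^2=\alpha I^2w\subseteq\q Sw,\qquad w^2=\beta z\in\q Iz,\qquad Iz\cdot w=\alpha\beta I\subseteq\q S.\]
Hence $R$ is a positively graded ring, free over $U$, and
\[R/\q R=B_n\ltimes(I/\q I\oplus B_n).\]

Let $\p$ be a height one prime of $S$ and let $g$ generate $I_\p$. In the basis $1,gz,w$ we have $R_\p=T(S_\p;\alpha g^2,\beta/g)$. If $\p$ is homogeneous, the product of these two parameters has valuation at most $1$, by the choice of $\alpha$ and $\beta$. If $\p$ is not homogeneous, both are units. By Lemma \ref{cover} and Serre's criterion, $R$ is normal. Since $R$ is excellent, its completion $\widehat R$ at the homogeneous maximal ideal is a normal domain. Finally, Remark \ref{facts}(3), Theorem \ref{main}(1) and (\ref{countI}) yield $\sd(\widehat R)=\sd(R/\q R)=2N$.
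\end{proof}

\subsubsection*{Domains without a canonical module}
By Proposition \ref{parity}, a Cohen-Macaulay ring with $\sd$ odd and greater than $1$ has no canonical module. Domains of this last kind go back to \cite{FR}. We use Lech's theorem \cite{Lech}: a complete local ring of positive depth that contains $\Q$ is the completion of a Noetherian local domain.

\begin{Theorem}\label{odd}
For every $N\geq1$ there is a local domain of dimension $1$ with exactly $N$ semidualizing modules.
\end{Theorem}

\begin{proof}
For $N=1$ take a discrete valuation ring. Otherwise let $n=N-1$, $\Lambda=\{1,\dots,n\}$ and $k=\Q$. Let $D$ be a local domain with completion $E_{n+1}[[\tau]]$. It contains $\Q$ and has dimension $1$. Replacing $\tau$ by an element of $D$ congruent to it modulo the square of the maximal ideal, we may assume that $\tau\in D$. Then $D/\tau D=E_{n+1}$.

\medskip

\noindent{\em The ring.}
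Let $p_0,\dots,p_n$ be distinct primes and $\theta_i=\sqrt[3]{p_i}$. The field $L=\Q(\theta_0,\dots,\theta_n)$ has degree $3^{n+1}$ by \cite{Bes}. The ring $D\otimes_\Q L$ is reduced, and it embeds in $\widehat D\otimes_\Q L$, whose nilradical is prime. Hence it is a domain.

For $i\in\Lambda$ set $x_i=\tau^2\theta_i$ and $y_i=\tau^2\theta_i^2$, and let
\[S_i=D\oplus Dx_i\oplus Dy_i=T(D;\tau^2,p_i\tau^2).\]
Then $S=S_1\otimes_D\cdots\otimes_DS_n$ is a subring of $D\otimes_\Q L$, and $S/\tau S=B_{n+1}$. Let $I$ be the kernel of $S\to E_\Lambda$.

Map $\widehat D$ to $\Q[\varepsilon]$ by $\tau\mapsto\varepsilon$ and $x_{n+1},y_{n+1}\mapsto0$. Together with $x_i\mapsto x$ and $y_i\mapsto y$ for $i\in\Lambda$, this defines a homomorphism $S\to E[\varepsilon]$ as in Lemma \ref{syzygy}. Put
\[R=S\oplus\tau I\theta_0\oplus\tau I\theta_0^2\subseteq D\otimes_\Q L.\]
A product of two elements of the last two summands lies in $\tau R$. So $R$ is a ring, and
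\[A=R/\tau R=B_{n+1}\ltimes(I/\tau I\oplus I/\tau I).\]
As $R$ is finite over $D$ and $A$ is local, $R$ is a local domain of dimension $1$.

By Theorem \ref{main} and Lemmas \ref{diagonal} and \ref{syzygy}, $\SD(A)$ consists of the $N$ modules
\[Y_0=A,\qquad Y_i=W\otimes_{E_i}A\quad(i\in\Lambda),\]
and their $N$ duals. Moreover $A$ is free over $E_i$ for $i\in\Lambda$. The map $\SD(R)\to\SD(A)$ is injective, so it remains to show that its image is $\{Y_0,\dots,Y_n\}$.

\medskip

\noindent{\em The modules $Y_i$ lift.}
Set $X_0=R$. For $i\in\Lambda$, let $G$ be a free resolution of $\Hom_D(S_i,D)$ over $S_i$, and set $X_i=\Hom_D(S_i,D)\otimes_{S_i}R$. The complex $G/\tau G$ resolves $W\otimes_\Q E_{n+1}$ over $E_i\otimes_\Q E_{n+1}$. So the homology of $G\otimes_{S_i}A$ is $\Tor^{E_i}(W,A)$, which is $Y_i$ concentrated in degree $0$. The exact sequence
\[0\to G\otimes_{S_i}R\stackrel{\tau}{\longrightarrow}G\otimes_{S_i}R\to G\otimes_{S_i}A\to0\]
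shows that $\tau$ is regular on $X_i$ and that $X_i/\tau X_i=Y_i$. Hence $X_i$ is semidualizing by Remark \ref{facts}(3).

\medskip

\noindent{\em Their duals do not lift.}
Suppose that $X\in\SD(R)$ and $X/\tau X\simeq Y_i^\dagger$ for some $0\leq i\leq n$. Applying Remark \ref{facts}(3) to $\widehat R$, we get
\[\widehat X\simeq\widehat{X_i}^{\,\dagger}=\Hom_{\widehat D}(\widehat{X_i},K_{\widehat D}).\]
Let $\p$ be the minimal prime of $\widehat D$. The ring $\widehat D_\p$ contains the fraction field of $D$. Therefore $\widehat X_\p$ and $(\widehat{X_i})_\p$ are free $\widehat D_\p$-modules, and they are nonzero. The isomorphism above then shows that a nonzero direct sum of copies of the canonical module of $\widehat D_\p$ is free. This is impossible, because $\widehat D_\p\simeq E\otimes_\Q\Q((\tau))$ is not Gorenstein.
\end{proof}

\begin{Remark}
Take $D=\Q[[\tau]]$ in this proof and omit the factor $E_{n+1}$. Then $R$ is a complete local domain of dimension $1$ with a canonical ideal $\mathcal C$, and $\sd(R)=\sd(A)=2N$. Its semidualizing modules are closed ideals $H$ satisfying $H\,(\mathcal C:H)=\mathcal C$.
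\end{Remark}

Combining the finiteness theorem of \cite{NS1} with Proposition \ref{parity} and Theorems \ref{values}, \ref{normal} and \ref{odd}, we obtain the complete list of values.

\begin{Corollary}
The set of values of $\sd(R)$ is
\begin{enumerate}
\item $\{1,2,4,6,8,\dots\}$, when $R$ ranges over the Cohen-Macaulay local rings with a canonical module, over the Artinian local rings, or over the complete normal local domains of dimension $2$;
\item the set of all positive integers, when $R$ ranges over the Cohen-Macaulay local rings, over the local domains of dimension $1$, or over the complete local rings.
\end{enumerate}
\end{Corollary}

\begin{Question}
(i) Our examples contain $\Q$. Does Theorem \ref{main} hold for every complete local ring $B$? (ii) Numerical semigroup rings with nontrivial semidualizing ideals are studied in \cite{CGK}. Is there one with exactly six semidualizing ideals up to isomorphism?
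\end{Question}

\end{document}
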